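\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\Om}{\underline{\Omega}^0}
\newcommand{\red}{_{\rm red}}
\newcommand{\inv}{^{-1}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand\defn[1]{{\bf #1}}

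\title{Serre's conditions for limits of stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\lambda_k$ be the largest log canonical threshold below $1$ in dimension $k$, so that $\lambda_1=1/2$, $\lambda_2=5/6$, $\lambda_3=41/42$. In a one-parameter family of stable pairs of any dimension, consider a union $D$ of boundary components with coefficients $>\lambda_k$. We prove that if the generic fiber of $D$ is $S_k$ then so are all its fibers. The family need not be normal.

The bound is optimal for every $k$: with any rational coefficient $b\le\lambda_k$, a Cohen--Macaulay boundary can have a stable limit which is not $S_k$.
\end{abstract}
\maketitle
\tableofcontents

Let $(X,B)\to C$ be a family of stable pairs over a smooth curve, for instance the completion, by the log Minimal Model Program, of a family given over $C\setminus 0$. Alexeev \cite{Ale08} proved that for such a completion the fiber $X_0$ is $S_2$ and the scheme $\lfloor B\rfloor\cap X_0$ is $S_1$. He also recorded an example of Hassett in which a boundary component with coefficient $1/2$ acquires an embedded point. Koll\'ar \cite{Kol14} then showed that components with coefficients $>1/2$ never do. So $1/2$ is the exact bound for the condition $S_1$.

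In this paper we find the exact bound for each of Serre's conditions $S_k$. It does not depend on the dimension of the family. Denote by $\lambda_k$ the largest log canonical threshold $<1$ of an integral divisor on a $k$-dimensional klt variety (Definition~\ref{defn:lambda}). One has
\[
\lambda_1=\tfrac12,\qquad \lambda_2=\tfrac56,\qquad \lambda_3=\tfrac{41}{42}.
\]

\begin{theorem}\label{thm:main}
Let $(X,B)\to C$ be a locally stable family over a smooth curve, and let $D$ be a reduced union of components of $B$ with coefficients $>\lambda_k$. If the generic fiber of $D\to C$ is $S_k$ then every fiber $D_c$ is $S_k$.
\end{theorem}

Thus, in all dimensions, coefficients $>5/6$ preserve $S_2$ and coefficients $>41/42$ preserve $S_3$. For $k\ge2$ the assumption on the generic fiber is needed even when $B$ is reduced: two planes on a three-dimensional quadric cone may meet only at the vertex. Theorem~\ref{thm:limits} gives a finer statement, which includes flatness of the low degree cohomology sheaves of the relative dualizing complex and applies to log centers of any codimension.

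The case $k=1$ of Theorem~\ref{thm:main} is Koll\'ar's result. For coefficient $1$, the theorem follows from the Du Bois property of log canonical centers, by Koll\'ar--Kov\'acs \cite{KK10,KK20} and Ma--Schwede--Shimomoto \cite{MSS17}. The closest earlier work for smaller coefficients is \cite{KK22}. There Koll\'ar and Kov\'acs prove that, on a log canonical pair of dimension $N$, a union of centers of divisors with log discrepancies $<1-\lambda_N$ is Du Bois. For a normal family of $n$-dimensional pairs, this gives the conclusion of Theorem~\ref{thm:main} when the coefficients exceed $\lambda_{n+1}$, a bound that tends to $1$ doubly exponentially with $n$. In our range the boundary is not Du Bois in general. We use the following local statement instead.

\begin{theorem}\label{thm:local}
Let $(X,B)$ be a semi log canonical pair of any dimension, $k\ge2$, and let $Z$ be a reduced union of centers of divisors with log discrepancies $<1-\lambda_k$. Then $Z$ is seminormal, and its Du Bois complex satisfies $h^i(\Om_Z)=0$ for $0<i<k-1$.
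\end{theorem}

For $k=2$ and normal $X$ this is \cite[Thm.~2(1)]{Kol14}. Our proof uses the birational models of \cite{Kol14} and the splitting method of \cite{KK10}, as does \cite{KK22}. They replace $Z$ by a divisor $T$ on a klt variety $Y$. The pair $(Y,T)$ is log canonical only outside a subset of codimension $>k$. The additional observation is that $\cO_Y(-T)$ is Cohen--Macaulay, so that removing this subset loses no local cohomology in degrees $\le k$.

Our second result is that none of the bounds can be lowered.

\begin{theorem}\label{thm:sharp}
Let $k\ge1$ and let $0<b\le\lambda_k$ be rational. There exist a stable family $(X,B)\to C$ of relative dimension $k+1$ with normal $X$, a point $0\in C$, and a reduced union $D$ of components of $B$ with coefficient $b$, such that $D_c$ is Cohen--Macaulay for $c\ne0$ and $D_0$ is not $S_k$.
\end{theorem}

For a scheme of dimension $n-1$, the condition $S_{n-1}$ means Cohen--Macaulay. So the two theorems give:

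\begin{corollary}
Let $n\ge2$ and $b\in(0,1]\cap\bQ$. Cohen--Macaulay boundary divisors with coefficient $b$ have Cohen--Macaulay limits in all stable families of $n$-dimensional pairs if and only if $b>\lambda_{n-1}$.
\end{corollary}

We do not compute $\lambda_k$ for $k\ge4$. The expected value is $1-1/(s_k-1)$, where $s_1,s_2,\ldots=3,7,43,1807,\ldots$ is Sylvester's sequence, see \cite[\S8]{Kol97}. By Theorems~\ref{thm:main} and~\ref{thm:sharp}, finding the optimal coefficient for $S_k$ numerically is equivalent to that problem.

We work over $\bC$.

\section{Basic definitions}\label{sec:definitions}

A \defn{variety} is a reduced quasi-projective scheme, possibly reducible. Points are scheme points, and $H^i_x$ denotes the local cohomology of the stalk at $x$. Boundaries are effective $\bQ$-divisors. For klt, plt, dlt, log canonical (lc) and semi log canonical (slc) pairs we follow \cite{KM98,Kol13}. In particular, lc pairs are normal.

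\begin{definition}
A flat morphism $(X,B)\to C$ to a smooth curve is a \defn{locally stable family} if $(X,B+X_c)$ is slc for every closed point $c\in C$. It is \defn{stable} if moreover it is projective and $K_X+B$ is relatively ample. For a closed subscheme $Z\subset X$, we write $Z_c$ for the scheme-theoretic fiber.
\end{definition}

The completions considered in \cite{Ale08} are locally stable, with $X$ normal.

\begin{definition}\label{defn:lambda}
Consider the log canonical thresholds of nonzero effective $\bQ$-Cartier integral Weil divisors on klt varieties of dimension $k$. We denote by $\lambda_k$ the largest such threshold which is less than $1$.
\end{definition}

It exists by the ascending chain condition \cite[Thm.~1.1]{HMX14}. Products with $\bA^1$ show that $\lambda_k\le\lambda_{k+1}$. For the values with $k\le3$ see \cite{Kol94} and \cite[\S8]{Kol97}. In \cite{KK22} the number $1-\lambda_k$ is called the log canonical gap.

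\begin{definition}
Let $(Y,\Delta)$ be an lc pair and $0<\epsilon<1$. An \defn{lc center} (resp. an \defn{$\epsilon$-center}) is an irreducible component of $Y$, or the center of a divisor over $Y$ with log discrepancy $0$ (resp. $<\epsilon$). An \defn{$\epsilon$-set} is a union of $\epsilon$-centers, with the reduced structure.

Let $(X,B)$ be slc, with normalization $\nu:\bar X\to X$ and conductor divisor $F\subset\bar X$. Put $\bar B=F+\nu\inv_*B$. The lc centers, $\epsilon$-centers and $\epsilon$-sets of $(X,B)$ are the images of those of $(\bar X,\bar B)$.
\end{definition}

There are finitely many $\epsilon$-centers, since they are images of strata of a log resolution. We will use the following two known theorems.

\begin{theorem}[Structure of slc pairs]\label{thm:slc}
Let $(X,B)$ be slc.
\begin{enumerate}
\item The normalization $n:F^\nu\to F$ carries an involution $\tau$ over $X$ which preserves the different. The fibers of $\nu$ are the classes of the equivalence relation generated by $n(p)\sim n(\tau p)$.
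\item An lc center is normal outside the union of the lc centers strictly contained in it.
\item Every union of lc centers, in particular $X$, is Du Bois.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) see \cite[5.2, 5.3, 5.12]{Kol13}. Part (2) follows from \cite[4.8]{Amb03} and \cite[Thm.~1.2]{Fuj14}. Part (3) is \cite[Thm.~1.4]{KK10} and \cite[6.32]{Kol13}.
\end{proof}

\begin{theorem}[Birkar, Hacon--Xu]\label{thm:mmp}
Let $Y\to W$ be a projective surjective morphism of normal varieties, with $Y$ $\bQ$-factorial. Let $\Delta_1,\Delta_2$ be effective, with $(Y,\Delta_1+\Delta_2)$ dlt and $K_Y+\Delta_1+\Delta_2\sim_{\bQ,W}0$. Then a $(K_Y+\Delta_1)$-MMP over $W$ with scaling of an ample divisor terminates, either with a Mori fiber space or with a model on which the log canonical divisor is semiample over $W$.
\end{theorem}
\begin{proof}
See \cite[Thm.~1.1]{Bir12} and \cite[Thm.~1.6]{HX13}.
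\end{proof}

\section{$S_k$ and the Du Bois complex}\label{sec:DB}

Let $X$ be a scheme of finite type and $Z$ a closed subscheme with ideal $I_Z$. The Du Bois complexes $\Om_X$ and $\Om_{X,Z}$ depend only on the reduced structures, see \cite[Ch.~6]{Kol13} and \cite{Kov11}. They are functorial, and there is a natural morphism from the triangle $I_Z\to\cO_X\to\cO_Z$ to the triangle $\Om_{X,Z}\to\Om_X\to\Om_Z$. The complex $\Om_X$ lies in degrees $\ge0$, and $h^0(\Om_X)$ is the structure sheaf of the seminormalization \cite[5.2]{Sai00}. Recall that a variety is seminormal if and only if, locally, every regular function on its normalization which is constant on the fibers descends to it.

\begin{theorem}[Surjectivity]\label{thm:surj}
For all $x\in X$ and all $i$, the natural map $H^i_x(I_Z)\to H^i_x(\Om_{X,Z})$ is surjective. Here $X$ and $Z$ need not be reduced, and $Z$ may be empty.
\end{theorem}
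\begin{proof}
This is the local dual of \cite[Lemma 3.2]{MSS17}, which extends the injectivity theorem of Kov\'acs and Schwede \cite{KS16}.
\end{proof}

\begin{definition}
A pair of varieties $Z\subset X$ satisfies \defn{$DB_k$} if the maps $H^i_x(I_Z)\to H^i_x(\Om_{X,Z})$ are injective for all $x\in X$ and all $i\le k$. A variety $X$ is $DB_k$ if $(X,\emptyset)$ is.
\end{definition}

This is a weakening of the Du Bois property. It is unrelated to the higher, or $k$-Du Bois, singularities.

\begin{lemma}\label{lem:cone}
Let $k\ge1$. A variety $X$ is $DB_k$ if and only if it is seminormal and $h^i(\Om_X)=0$ for $0<i<k$.
\end{lemma}
\begin{proof}
Let $Q$ be the cone of $\cO_X\to\Om_X$. The second condition says that $h^i(Q)=0$ for $i<k$. By Theorem~\ref{thm:surj}, $H^i_x(Q)$ is the kernel of $H^{i+1}_x(\cO_X)\to H^{i+1}_x(\Om_X)$. So $DB_k$ says that $H^i_x(Q)=0$ for all $x$ and $i<k$, and this follows from the second condition. Conversely, if $h^j(Q)$ is the lowest nonzero cohomology sheaf and $x$ is one of its associated points, then $H^j_x(Q)=H^0_x(h^j(Q))\ne0$.
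\end{proof}

\begin{lemma}\label{lem:four}
If $X$ is $DB_{k-1}$ and $(X,Z)$ is $DB_k$ then $Z$ is $DB_{k-1}$.
\end{lemma}
\begin{proof}
For $i\le k-1$, map the exact sequence
\[
H^i_x(I_Z)\to H^i_x(\cO_X)\to H^i_x(\cO_Z)\to H^{i+1}_x(I_Z)
\]
to its Du Bois counterpart. The first of the four maps is surjective, and the second and fourth are injective. Hence the third is injective.
\end{proof}

The next proof is that of \cite[\S3]{MSS17}, keeping track of the degrees.

\begin{lemma}\label{lem:divisible}
Let $Z$ be a variety and $t$ a regular function on it which is a nonzerodivisor. Assume that $H=(t=0)$ is reduced and $DB_{k-1}$. Then multiplication by $t$ is surjective on $H^i_x(\cO_Z)$ for all $x\in H$ and $i\le k$.
\end{lemma}
\begin{proof}
Put $A=\cO_{Z,x}$. For every $m\ge1$ the composition
\[
H^i_x(A/t^m)\to H^i_x(A/t)\to H^i_x(\Om_H)
\]
is surjective by Theorem~\ref{thm:surj}. For $i\le k-1$ the second map is injective, so the first one is surjective. The sequences
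\[
0\to A/t^{m-1}\xrightarrow{\ t\ }A/t^m\to A/t\to0
\]
now show that $H^i_x(A/t^{m-1})\to H^i_x(A/t^m)$ is injective for $i\le k$. Passing to the limit, we get an injection
\[
H^i_x(A/t)\to H^i_x(A_t/A)\simeq H^{i+1}_x(A)\qquad (i\le k).
\]
This is the connecting map of $0\to A\xrightarrow{t}A\to A/t\to0$. Therefore the map $H^i_x(A)\to H^i_x(A/t)$ is zero, which is the claim.
\end{proof}

\begin{corollary}\label{cor:Sk}
In Lemma~\ref{lem:divisible}, assume that $Z$ has pure dimension. If $H$ fails $S_k$ at a point $x$ then $Z$ fails $S_k$ at a generization of $x$ lying outside~$H$.
\end{corollary}
\begin{proof}
Let $A=\cO_{Z,x}$ and $n=\dim A$. By assumption $j=\depth A/t$ is less than $\min(k,n-1)$. Write $A$ as a quotient of a regular local ring $Q$ of dimension $N$. Since $\depth A=j+1\le k$, local duality and Lemma~\ref{lem:divisible} show that $\Ext_Q^{N-j-1}(A,Q)$ is nonzero and that $t$ is a nonzerodivisor on it. So its support contains a prime $\mathfrak p$ of $A$ with $t\notin\mathfrak p$. Put $e=\dim A/\mathfrak p\ge1$. The Auslander--Buchsbaum formula gives
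\[
\depth A_{\mathfrak p}\le (N-e)-(N-j-1)=j+1-e<\min(k,n-e),
\]
and $n-e=\dim A_{\mathfrak p}$.
\end{proof}

\section{Singularity theorems}\label{sec:singularities}

Fix $0<\epsilon<1$. We start with a relative form of \cite[Lemmas 8, 9]{Kol14}.

\begin{lemma}\label{lem:model}
Let $(Y,\Delta)$ be an irreducible lc pair and $h:Y\to X$ a projective morphism with $K_Y+\Delta\sim_{\bQ,X}0$. Let $Z\subset X$ be closed, and assume that $h\inv(Z)$ is an $\epsilon$-set different from $Y$. Then there exist an lc pair $(Y',\Delta')$ with a projective morphism $h':Y'\to X$, crepant birational to $(Y,\Delta)$ over $X$, and a rational number $c\in(1-\epsilon,1]$ such that
\begin{enumerate}
\item $Y'$ is $\bQ$-factorial and $T=h'^{-1}(Z)\red$ is a divisor, possibly zero;
\item $\Delta'\ge cT$ and $(Y',\Delta'-cT)$ is dlt;
\item $-T$ is semiample over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Lemma 8]{Kol14} there is a projective $\bQ$-factorial crepant dlt model $(Y_1,\Delta_1)\to(Y,\Delta)$ on which every irreducible component of $h\inv(Z)$ is the image of a component of $\Delta_1$ with coefficient $>1-\epsilon$. Choose one such divisor for each component. Let $T_1$ be their sum and $c$ the least of their coefficients ($c=1$ if there are none).

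Let $Y\to W\to X$ be the Stein factorization and $Z_W\subsetneq W$ the preimage of $Z$. Then $Z_W$ is the image of $T_1$. Apply Theorem~\ref{thm:mmp} over $W$ to
\[
K_{Y_1}+\Delta_1-cT_1\sim_{\bQ,W}-cT_1.
\]
Since $T_1$ does not dominate $W$, the result is not a Mori fiber space. We get a $\bQ$-factorial dlt pair $(Y',\Delta'-cT)$, where $\Delta'$ and $T$ are the transforms of $\Delta_1$ and $T_1$, with $-T$ semiample over $W$, hence over $X$. All steps are crepant for $K_{Y_1}+\Delta_1$, which is trivial over $W$.

Let $p$ and $q$ be the maps from a common resolution to $Y_1$ and $Y'$. The MMP does not decrease discrepancies, so $q^*T\ge p^*T_1$. Hence the image of $T$ in $W$ is all of $Z_W$. Since $-T$ is nef over $W$, a fiber of $Y'\to W$ which meets $T$ is contained in $T$, the fibers being connected. Thus $T=h'^{-1}(Z)\red$.
\end{proof}

\begin{lemma}\label{lem:adjunction}
Let $(Y,\Delta)$ be lc and $S$ a component of $\lfloor\Delta\rfloor$. Let $n:S^\nu\to Y$ be its normalization and $\Delta_S$ the different, so that $(S^\nu,\Delta_S)$ is lc and $K_{S^\nu}+\Delta_S=n^*(K_Y+\Delta)$. Then
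\begin{enumerate}
\item $n$ maps lc centers to lc centers and $\epsilon$-centers to $\epsilon$-centers;
\item the preimage under $n$ of an $\epsilon$-set is an $\epsilon$-set.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The image $S$ of $S^\nu$ is an lc center. Let $P$ be a divisor over $S^\nu$ with log discrepancy $\alpha<1$. Choose a crepant log resolution $(\wt Y,\wt\Delta)$ such that $P$ appears on the strict transform $\wt S$ of $S$. Then $P$ is a component of $\wt S\cap E$ for a component $E$ of $\wt\Delta$ with coefficient $1-\alpha$. Blowing up $P$ in $\wt Y$ gives a divisor with log discrepancy $\alpha$ and the required center.

(2) Let $Z$ be the $\epsilon$-set. We may assume that $Y$ is irreducible and $S\not\subset Z$. Apply Lemma~\ref{lem:model} to the identity of $Y$. The strict transform $S'\subset Y'$ of $S$ is normal by the dlt property, and $S'\to S^\nu$ is proper, birational and crepant for the differents. The set $n\inv(Z)$ is the image of $S'\cap T$, which has pure codimension one in $S'$ because $T$ is $\bQ$-Cartier.

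Let $P$ be a component of $S'\cap T$. As $(Y',S'+cT)$ is lc, the pair $(Y',S')$ is plt at the generic point of $P$. By Shokurov's formula for the different \cite[3.45]{Kol13}, there is an integer $m\ge1$ such that the coefficient of $P$ in the different of $(Y',\Delta')$ is at least $1-\frac1m+\frac cm\ge c$. So the image of $P$ is an $\epsilon$-center.
\end{proof}

\begin{lemma}\label{lem:normalization}
If $Z$ is an $\epsilon$-set of an slc pair $(X,B)$ then $\nu\inv(Z)$ is an $\epsilon$-set of $(\bar X,\bar B)$.
\end{lemma}
\begin{proof}
Let $\bar Z$ be the union of all $\epsilon$-centers of $(\bar X,\bar B)$ that map into $Z$. Then $\nu(\bar Z)=Z$. By Lemma~\ref{lem:adjunction} and Theorem~\ref{thm:slc}(1), the set $n(\tau(n\inv\bar Z))$ is an $\epsilon$-set. It maps into $Z$, so it lies in $\bar Z$. Therefore $\bar Z$ is a union of fibers of $\nu$.
\end{proof}

\begin{lemma}\label{lem:source}
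Let $(X,B)$ be an affine slc pair with $K_X+B\sim_\bQ0$, and $Z$ an $\epsilon$-set. Let $V$ be minimal among the lc centers not contained in $Z$. Then there is a projective surjective morphism $h:Y\to V$ from an irreducible normal $\bQ$-factorial variety such that
\begin{enumerate}
\item $T=h\inv(Z)\red$ is a divisor, and $(Y,cT)$ is lc for some $c>1-\epsilon$;
\item $-T\sim_\bQ K_Y+\Theta$ for a klt pair $(Y,\Theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider irreducible lc pairs $(Y,\Delta)$ with $K_Y+\Delta\sim_\bQ0$, together with projective morphisms $h:Y\to X$, such that
\begin{itemize}
\item[(a)] every lc center of $(Y,\Delta)$ maps onto an lc center of $(X,B)$, and at least one maps onto $V$;
\item[(b)] $h\inv(Z)$ is an $\epsilon$-set.
\end{itemize}
A suitable component of $(\bar X,\bar B)$ qualifies, by Lemma~\ref{lem:normalization}. Choose such a pair of least dimension. Since $V\not\subset Z$, we may replace it by the model given by Lemma~\ref{lem:model}. This preserves (a) and (b), and gives (1). The lc centers of the dlt pair $(Y,\Delta-cT)$ are exactly the lc centers of $(Y,\Delta)$ not contained in $T$.

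Suppose that an lc center $W\ne Y$ maps onto $V$. Then $W\not\subset T$, so $W$ is a stratum of $\lfloor\Delta-cT\rfloor$, and $(Y,\Delta)$ has simple normal crossings at its generic point. Let $S$ be a component of $\lfloor\Delta-cT\rfloor$ containing $W$. Then $S$ is normal and $W$ is an lc center of $(S,\Delta_S)$. By Lemma~\ref{lem:adjunction} this pair satisfies (a) and (b), contrary to the choice of $Y$.

So $h(Y)=V$, and every other lc center maps onto an lc center strictly contained in $V$. By the minimality of $V$ it maps into $Z$, i.e. it lies in $T$. Hence $(Y,\Delta-cT)$ is klt. Since $X$ is affine, $|-mT|$ is base point free for some $m\ge2$. For a general member $G$, the boundary $\Theta=\Delta-cT+\frac{1-c}{m}G$ satisfies (2).
\end{proof}

The following consequence of Koll\'ar's decomposition theorem is a variant of the splitting used in \cite{KK10}.

\begin{lemma}\label{lem:split}
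Let $(Y,\Theta)$ be klt, $h:Y\to X$ a projective morphism, and $L$ an integral Weil divisor with $L\sim_\bQ K_Y+\Theta$. Then the natural map $h_*\cO_Y(L)\to Rh_*\cO_Y(L)$ has a left inverse.
\end{lemma}
\begin{proof}
Let $p:\wt Y\to Y$ be a projective log resolution for $\Theta$ and $L$. Write $K_{\wt Y}+\wt\Theta=p^*(K_Y+\Theta)$ and put $\wt L=\lceil p^*L-\wt\Theta\rceil$. Then $\wt L\sim_\bQ K_{\wt Y}+\Xi$, where $\Xi$ has simple normal crossing support and coefficients in $[0,1)$. The divisor $\wt L-\lfloor p^*L\rfloor$ is effective and exceptional, by the klt condition. Together with Kawamata--Viehweg vanishing this gives $Rp_*\cO_{\wt Y}(\wt L)=\cO_Y(L)$.

Let $q:Y'\to\wt Y$ be a resolution of the cyclic cover defined by a linear equivalence $m(\wt L-K_{\wt Y})\sim m\Xi$, $m\ge2$. Then $\cO_{\wt Y}(\wt L)$ is a direct summand of $q_*\omega_{Y'}=Rq_*\omega_{Y'}$, see \cite[\S3]{EV92}. Thus $Rh_*\cO_Y(L)$ is a direct summand of $R(hpq)_*\omega_{Y'}$. By \cite[Thm.~3.1]{Kol86}, applied to a compactification, the last complex is the direct sum of its shifted cohomology sheaves. So its $h^0$ splits off, and the same then holds for any direct summand.
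\end{proof}

By Lemma~\ref{lem:cone}, the next statement contains Theorem~\ref{thm:local}.

\begin{theorem}\label{thm:DB}
Let $(X,B)$ be slc, $k\ge2$ and $\epsilon=1-\lambda_k$. Then every $\epsilon$-set $Z$ is $DB_{k-1}$.
\end{theorem}
\begin{proof}
The question is local, so we assume that $X$ is affine and $K_X+B\sim_\bQ0$. We use induction on the number of lc centers not contained in $Z$. If there are none then $Z=X$ is Du Bois. Otherwise take $V$ and $h:Y\to V$ as in Lemma~\ref{lem:source}, and put $Z'=Z\cup V$. By induction $Z'$ is $DB_{k-1}$, and in particular seminormal. By Lemma~\ref{lem:four} it suffices to show that the pair $(Z',Z)$ is $DB_k$. Let $I\subset\cO_{Z'}$ be the ideal of $Z$.

\emph{The map $I\to Rh_*\cO_Y(-T)$ has a left inverse.} By Lemma~\ref{lem:split} it is enough to split $I\to h_*\cO_Y(-T)$. Factor $h$ as $Y\to W\to V^\nu\to V$, where $W$ is the Stein factorization and $V^\nu$ the normalization. A section of $h_*\cO_Y(-T)$ is a function on $W$ vanishing over $Z$. Its normalized trace is a function on $V^\nu$ vanishing over $Z$. Extend it by zero to the other components of the normalization of $Z'$. The result is constant on the fibers of the normalization, because $Z'\setminus Z=V\setminus Z$ is normal by Theorem~\ref{thm:slc}(2). Since $Z'$ is seminormal, it descends to a section of $I$. This defines the left inverse.

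\emph{The locus $N$ where $(Y,T)$ is not lc has codimension $>k$.} Suppose that a component of $N$ has codimension $j\le k$. Cutting by general hyperplanes, we get a klt variety of dimension $j$ and an integral $\bQ$-Cartier divisor on it whose threshold lies in $[c,1)$. This is impossible because $c>\lambda_k\ge\lambda_j$.

\emph{Injectivity.} Put $U=Y\setminus N$. By Theorem~\ref{thm:slc}(3), both $U$ and $T\cap U$ are Du Bois, so $\cO_U(-T)\simeq\Om_{U,T\cap U}$. Fix $x\in Z'$, localize at $x$, and let $\Phi=h\inv(x)$. Consider the maps
\[
H^i_x(I)\longrightarrow H^i_\Phi\big(Y,\cO_Y(-T)\big)\longrightarrow H^i_{\Phi\cap U}\big(U,\cO_U(-T)\big).
\]
The first is injective, by the left inverse. The kernel of the second is a quotient of $H^i_{\Phi\cap N}(Y,\cO_Y(-T))$. As $Y$ is klt and $T$ is $\bQ$-Cartier, the sheaf $\cO_Y(-T)$ is Cohen--Macaulay \cite[5.25]{KM98}. So it has depth $>k$ at all points of $N$, and this group vanishes for $i\le k$. Hence the composition is injective for $i\le k$.

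On the other hand, by functoriality the composition factors as
\[
H^i_x(I)\to H^i_x(\Om_{Z',Z})\to H^i_\Phi(Y,\Om_{Y,T})\to H^i_{\Phi\cap U}(U,\Om_{U,T\cap U}).
\]
Therefore $H^i_x(I)\to H^i_x(\Om_{Z',Z})$ is injective for $i\le k$.
\end{proof}

\section{One-parameter limits of stable pairs}\label{sec:limits}

\begin{theorem}\label{thm:limits}
Let $\pi:(X,B)\to C$ be a locally stable family, $k\ge2$, and let $Z$ be an $\epsilon$-set of $(X,B)$ with $\epsilon=1-\lambda_k$. Then:
\begin{enumerate}
\item $Z\to C$ is flat, and its closed fibers are reduced and $DB_{k-1}$.
\item If $Z$ has pure dimension and its generic fiber is $S_k$ then all its fibers are $S_k$.
\item The sheaf $h^{-i}(\omega^\bullet_{Z/C})$ is flat over $C$ for $i<k$, and its restriction to $Z_c$ is $h^{-i}(\omega^\bullet_{Z_c})$ for $i\le k$.
\item If $\pi$ is projective then $R^i\pi_*\cO_Z$ is locally free and commutes with base change for $i<k$.
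\end{enumerate}
\end{theorem}
\begin{proof}
Fix a closed point $c\in C$ with a local parameter $t$.

(1) Since $(X,B+X_c)$ is slc and $X_c$ is Cartier, a divisor with center in $X_c$ has log discrepancy $\ge1$ with respect to $(X,B)$. So no component of $Z$ lies in $X_c$, and $Z$ is flat over $C$.

Now work with the pair $(X,B+X_c)$. Both $Z$ and $X_c$ are $\epsilon$-sets for it, so $Z\cup X_c$ is seminormal by Theorem~\ref{thm:DB}. Let $g$ be a local function on $Z$ vanishing on $(Z_c)\red$. By seminormality, $g$ and the zero function on $X_c$ glue to a function on $Z\cup X_c$. Hence $g\in t\cO_Z$, and $Z_c$ is reduced.

By Lemma~\ref{lem:normalization}, $\nu\inv(Z)$ is an $\epsilon$-set. The components of $\nu\inv(X_c)$ have coefficient $1$, so by the two parts of Lemma~\ref{lem:adjunction} their intersections with $\nu\inv(Z)$ are $\epsilon$-sets. Thus $Z_c$ is an $\epsilon$-set, and it is $DB_{k-1}$ by Theorem~\ref{thm:DB}.

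(2) follows from Corollary~\ref{cor:Sk}: a generization of a point of $Z_c$ that lies outside $Z_c$ belongs to the generic fiber.

(3) At a closed point $x\in Z_c$, the Matlis dual of the stalk of $h^{-i}(\omega^\bullet_{Z/C})$ is $H^{i+1}_x(\cO_Z)$. By Lemma~\ref{lem:divisible}, $t$ is a nonzerodivisor on this stalk for $i<k$. The second assertion follows from the triangle
\[
\omega^\bullet_{Z/C}\xrightarrow{\ t\ }\omega^\bullet_{Z/C}\longrightarrow\omega^\bullet_{Z_c}\xrightarrow{+1}.
\]

(4) We use the argument of Du Bois and Jarraud \cite{DJ74}. For all $m$, the composition
\[
H^i(\cO_Z/t^m)\to H^i(\cO_{Z_c})\to H^i(Z_c,\Om_{Z_c})
\]
is surjective by Hodge theory \cite[Lemma 3.1]{MSS17}. By Lemma~\ref{lem:cone} the cone of $\cO_{Z_c}\to\Om_{Z_c}$ lies in degrees $\ge k-1$, so the second map is injective for $i<k$. Hence the first is surjective for $i<k$. The theorems on formal functions and on cohomology and base change give (4).
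\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A component of $B$ with coefficient $b$ is a divisor with log discrepancy $1-b$. So for $k\ge2$ we can apply Theorem~\ref{thm:limits}(2) to $Z=D$. For $k=1$ the fibers of $D$ are reduced by Koll\'ar's theorem, see \cite[Cor.~3]{Kol14} and, for nonnormal $X$, \cite[\S2.7]{Kol23}.
\end{proof}

\begin{remark}
The sets $X$ and $\lfloor B\rfloor$ are $\epsilon$-sets for every $\epsilon$, and the generic fiber of $X$ is $S_2$. So parts (2) and (1) of Theorem~\ref{thm:limits} contain the two assertions of \cite[Thm.~0.1]{Ale08}. In a stable family, where $S_k$ is also an open condition on $C$, Theorem~\ref{thm:main} says that either all fibers of $D$ are $S_k$ or none is.
\end{remark}

\section{Sharpness of the bounds}\label{sec:examples}

Fix $k\ge1$ and put $\lambda=\lambda_k$. We first show that $\lambda$ is attained on a Gorenstein cone.

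\begin{lemma}\label{lem:graded}
There exist a finitely generated normal Cohen--Macaulay domain $R=\bigoplus_{m\ge0}R_m$ with $R_0=\bC$, of dimension $j$ with $1\le j\le k$, positive integers $a<d$ with $a=\lambda d$, and a nonzero $f\in R_d$ such that
\begin{enumerate}
\item the $m$ with $R_m\ne0$ generate $\mathbb Z$, and $\omega_R\simeq R(-a)$;
\item the pair $(\Spec R,\lambda\dv f)$ is lc.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a klt variety $Y$ of dimension $k$ and a divisor $T$ with threshold $\lambda$. After cutting by general hyperplanes, we have $1\le j=\dim Y\le k$, and a closed point $y$ is an lc center of the lc pair $(Y,\lambda T)$. Index one covers preserve these properties \cite[5.19, 5.20]{KM98}. So we may assume that $Y$ is affine, that $\omega_Y$ is generated by a form $\sigma$, and that $T=\dv g$. If $j=1$ then $\lambda=1/d$, and we take $R=\bC[z]$, $f=z^d$. Assume that $j\ge2$.

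For $N\gg0$ the $\fm_y$-primary ideal $\fa=(g)+\fm_y^N$ has threshold $\lambda$. By \cite[Prop.~2.10]{LX20}, this threshold is computed by a Koll\'ar component $E$, that is, by the exceptional divisor of a plt blowup of $y$. Put $v=\ord_E$ and $d=v(g)$, and let $a$ be the log discrepancy of $E$ with respect to $(Y,0)$. Then $a=\lambda v(\fa)\le\lambda d\le a$, so $a=\lambda d$.

Let $\fa_m$ be the ideal of functions with $v\ge m$, and $R=\bigoplus\fa_m/\fa_{m+1}$. This ring is finitely generated. Its spectrum is an orbifold cone over the klt log Fano pair defined by $E$, and it is klt, see \cite[\S2.4]{LX20}. So $R$ is normal and Cohen--Macaulay. Its degrees generate the value group $\mathbb Z$ of $v$. Let $f\in R_d$ be the class of $g$.

Consider the normal variety $\mathcal Y=\Spec\bigoplus_{m\in\mathbb Z}\fa_mu^{-m}$, graded by $\deg u=-1$. It coincides with $Y\times\bA^1$ where $u\ne0$, and $\mathcal Y_0=(u=0)$ is $\Spec R$. As a valuation, $\mathcal Y_0$ is the exceptional divisor of the blowup of $E\times 0$. Hence $\sigma\wedge du/u$ has order $a-1$ along it. So $u^{-a}\sigma\wedge du/u$ generates $\omega_{\mathcal Y}(\mathcal Y_0)$, and its residue is a generator of $\omega_R$ of degree $a$. This proves (1).

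The function $gu^{-d}$ is regular on $\mathcal Y$ and restricts to $f$. Since $a=\lambda d$, the pair $(\mathcal Y,\mathcal Y_0+\lambda\dv(gu^{-d}))$ is the crepant pullback of the lc pair $(Y\times\bA^1,Y\times0+\lambda T\times\bA^1)$. Adjunction gives (2).
\end{proof}

For a projective variety $W$, write $\wt H^i(W)=H^i(W,\cO_W)$ if $i>0$, and $\wt H^0(W)=H^0(W,\cO_W)/\bC$. If $W=\Proj M$ for a finitely generated graded ring $M$ with $M_0=\bC$ and irrelevant ideal $\fm$, then
\begin{equation}\label{eq:graded}
H^{i+1}_\fm(M)_0=\wt H^{i}(W)\qquad\text{for }i\ge0.
\end{equation}

\begin{lemma}\label{lem:CY}
Let $0<b\le\lambda$ be rational, and $j$ as in Lemma~\ref{lem:graded}. There exist a normal projective variety $P$ of dimension $j$, an ample $\bQ$-Cartier prime divisor $L$, and reduced divisors $T_1,T_2$, no two of $L,T_1,T_2$ having a common component, such that
\begin{enumerate}
\item the pair $(P,L+bT_1+(\lambda-b)T_2)$ is lc, and its log canonical divisor is $\bQ$-linearly trivial;
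\item $T_1$ is Cohen--Macaulay and $\wt H^{j-1}(T_1)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R'=R[x]$ with $\deg x=1$, and $f_r=f+rx^d$ for $r=1,2$. Put $P=\Proj R'$, and let $L,T_1,T_2$ be defined by $x,f_1,f_2$. Any two of these functions vanish together only on $x=f=0$, which has codimension two. The ring $R'/f_r$ is Cohen--Macaulay, and it is \'etale over $R$ where $x\ne0$. So it is reduced.

The pair $(\Spec R',\dv x+b\dv f_1+(\lambda-b)\dv f_2)$ restricts on $x=0$ to $(\Spec R,\lambda\dv f)$. By inversion of adjunction \cite{Kaw07} it is lc near the vertex, and hence everywhere by homogeneity. By Lemma~\ref{lem:graded}(1), $\bG_m$ acts freely on $\Spec R'$ in codimension one. Thus $P$ is covered by finite quotients, \'etale in codimension one, of slices $(s=1)$ with $s$ homogeneous of positive degree. It follows that the pair in (1) is lc and that $T_1$ is Cohen--Macaulay. It also follows that $K_P\sim-(a+1)L$ and $T_r\sim dL$. As $a=\lambda d$, we get (1).

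The ring $R'/f_1$ has dimension $j$ and canonical module $(R'/f_1)(d-a-1)$. Since $0\le d-a-1<d$, the element $x^{d-a-1}$ is a nonzero element of degree $0$ in this module. By graded duality $H^j_\fm(R'/f_1)_0\ne0$, and \eqref{eq:graded} gives~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
On $W=P\times\bP^1$ consider the divisors
\begin{gather*}
H=L\times\bP^1+P\times0,\qquad \Sigma=T_1\times\bP^1,\\
\Gamma=b\Sigma+(\lambda-b)\,T_2\times\bP^1+P\times\infty .
\end{gather*}
The divisor $H$ is reduced and ample, $(W,\Gamma+H)$ is lc, and $K_W+\Gamma+H\sim_\bQ0$. We degenerate $W$ to a cone over $H$ by the classical method of sweeping out the cone.

\emph{The family.} Let $A=\bigoplus_{m\ge0}H^0(W,\cO_W(mH))s^m$, a finitely generated normal domain. For each component $H_i$ of $H$, let $v_i$ be the valuation with
\[
v_i\big(\textstyle\sum g_ms^m\big)=\min_m\,(\ord_{H_i}g_m+m).
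\]
Then $sA$ is the intersection of the primes $\{v_i>0\}$, so $A/s$ is reduced. Put
\[
X=\Proj\, A[t,w]/(s-tw)\longrightarrow\bA^1_t,\qquad \deg t=0,\quad\deg w=1.
\]
This is a flat projective family. Over $t\ne0$ it is $W\times\bG_m$, and the fiber $X_0=\Proj\,(A/s)[w]$ is reduced. Hence $X$ is normal. The chart $w\ne0$ is $\Spec A$, with $t=s$, and it meets every component of $X_0$. Let $\Gamma_X$, $H_X$ and $D$ be the closures of $\Gamma\times\bG_m$, $H\times\bG_m$ and $\Sigma\times\bG_m$.

\emph{Singularities.} The components of $X_0$ correspond to the $v_i$, that is, to the exceptional divisors of the blowups of $H_i\times0$ in $W\times\bA^1$. These have log discrepancy $0$ for the lc pair
\[
\big(W\times\bA^1,\ (\Gamma+H)\times\bA^1+W\times0\big),
\]
whose log canonical divisor is $\bQ$-linearly trivial. So the pluricanonical form that defines this pair defines on $X$ the pair $(X,\Gamma_X+H_X+X_0)$. Both varieties are proper over $\bA^1$. Therefore the two pairs have the same log discrepancies, and the second one is lc. The divisor $H_X=(w=0)$ is $\bQ$-Cartier, so $(X,\Gamma_X+X_0)$ is lc as well.

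\emph{Depth.} For $c\ne0$ the fiber $D_c\simeq T_1\times\bP^1$ is Cohen--Macaulay. In the chart $w\ne0$ we have $D=\Spec M$, where $M$ is the quotient of $A$ by the homogeneous ideal of $\Sigma$. The ring $M$ has dimension $j+1$, and by \eqref{eq:graded}
\[
H^j_\fm(M)_0=\wt H^{j-1}(\Sigma)=\wt H^{j-1}(T_1)\ne0.
\]
So $D$ has depth $\le j$ at the vertex. The vertex lies on the Cartier divisor $D_0\subset D$, which there has dimension $j$ and depth $\le j-1$. Thus $D_0$ is not $S_j$, and a fortiori not $S_k$.

\emph{Stability.} Multiplying by $\bP^{k-j}$ preserves the above properties and makes the relative dimension $k+1$. Let $G$ be a general member of a sufficiently ample linear system, and $B=\Gamma_X+G$. Then $K_X+B$ is ample over $\bA^1$. By Bertini's theorem $(X,B+X_c)$ is lc for $c=0$ and for general $c$. Restricting to a neighborhood $C$ of $0$ gives the required family.
\end{proof}

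\begin{example}
For $k\le3$ one can take for $R$ a polynomial ring, and $b=\lambda_k$. Then all coefficients of $B$ are equal to $\lambda_k$ or $1$.

For $k=1$, $T_1$ consists of two points of $P=\bP^1$, and $D_0$ has an embedded point at the vertex of the quadric cone $\Spec A$. This is the phenomenon of Hassett's example in \cite{Ale08}.

For $k=2$, take $f=z_1^2+z_2^3$. Then $T_1$ is an elliptic curve of degree $6$ in $\bP(1,2,3)$. We get a family of stable threefold pairs in which a smooth surface $T_1\times\bP^1$ with coefficient $5/6$ has a limit which is not $S_2$.

For $k=3$, take $f=z_1^2+z_2^3+z_3^7$. Then $T_1$ is a K3 surface of degree $42$ in $\bP(1,6,14,21)$, and the limit of $T_1\times\bP^1$, with coefficient $41/42$, is not $S_3$.
\end{example}

\begin{remark}
The bound in Theorem~\ref{thm:local} is also optimal. Take $k\ge2$ and $b=\lambda_k$ in Theorem~\ref{thm:sharp}. The fiber $D_0$ is reduced because $b>1/2$. By Lemma~\ref{lem:adjunction} it is an $\epsilon$-set of $(X,B+X_0)$ for every $\epsilon>1-\lambda_k$. By Corollary~\ref{cor:Sk} it is not $DB_{k-1}$.
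\end{remark}

\end{document}
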